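\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,centering,text={5.5in,8.5in}]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\trop}{\mathrm{trop}}
\newcommand{\Hess}{\operatorname{Hess}}

\title[Real structures and symplectic cohomology]{Real Structures and the Symplectic Cohomology of Log Calabi--Yau Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pascaleff proved that the degree zero symplectic cohomology of an affine log Calabi--Yau surface with maximal boundary has a basis indexed by the integral points of an affine manifold. We give a short proof, valid over any coefficient ring. After a deformation the surface is real, and complex conjugation acts by $-1$ on each torus of periodic orbits. It therefore acts with opposite signs in degrees zero and one, which forces the differential between these degrees to vanish.
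\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Gross, Hacking and Keel \cite{GHK} attach to a log Calabi--Yau surface $U$ an integral affine manifold $U^\trop$, and construct a mirror whose ring of functions has a basis of theta functions indexed by the integral points $U^\trop(\Z)$. They predicted that this ring is the degree zero symplectic cohomology $SH^0(U)$. The additive part of the prediction is the main theorem of Pascaleff's paper \cite{Pas}. This article shows that it follows from a symmetry of the Floer complex.

\begin{definition}
A surface $U$ is \emph{log Calabi--Yau with maximal boundary} if $U=Y\setminus D$, where $Y$ is a smooth complex projective surface and $D\in|-K_Y|$ is a reduced nodal curve with at least one node.
\end{definition}

Such a $U$ carries a holomorphic volume form $\Omega$ with simple poles along $D$. When $U$ is affine, its Stein structure defines $SH^*(U)$, and $\Omega$ defines a $\Z$-grading on it.

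\begin{theorem}[{\cite[Theorem 1.2]{Pas}}]\label{thm:main}
Let $U$ be an affine log Calabi--Yau surface with maximal boundary, graded by $\Omega$, and let $\K$ be any commutative ring. There are a Liouville structure on $U$, deformation equivalent to the Stein structure, and a Hamiltonian, quadratic at infinity, whose nonconstant $1$-periodic orbits form tori $T_p$ indexed by $p\in U^\trop(\Z)\setminus\{0\}$. After a small perturbation, the Floer complex vanishes in negative degrees, and in degree zero it is generated by a constant orbit $\theta_0$ and one orbit $\theta_p$ from each $T_p$. All of these cochains are closed, so that
\[
SH^0(U;\K)=\bigoplus_{p\in U^\trop(\Z)}\K\,\theta_p .
\]
\end{theorem}

The difficulty is to show that $\theta_p$ is closed. Each torus contributes a copy of $H^*(T^2)$ to the complex, so there are many generators of degree one that $d\theta_p$ might contain. Pascaleff restricts the possible Floer cylinders by neck stretching and a nonexistence theorem for holomorphic curves in the contact boundary. He then treats primitive $p$ with the Batalin--Vilkovisky operator and its multiples with the pair-of-pants product, comparing both operations with those of $(\CC^\times)^2$. Ganatra and Pomerleano \cite[Theorem 5.37]{GP} gave a second proof, using a multiplicative spectral sequence whose first page is computed by a logarithmic PSS map. Pomerleano \cite[Theorem 1.2]{Pom} extended this to all dimensions by means of relative Gromov compactness and stabilizing divisors. More recently, Groman \cite{Gro} obtained a related basis in relative symplectic cohomology, again by neck stretching. One can also approach $SH^0(U)$ through homological mirror symmetry \cite{HK,Var}. These works give information about the product as well, which we do not address.

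Our argument uses only the definition of the Floer complex and its continuation maps. We deform $U$ until it is defined over $\R$, in such a way that complex conjugation $\iota$ acts by $-1$ on the fibers of a Lagrangian torus fibration near infinity. The operation $\gamma(t)\mapsto\iota\gamma(-t)$ reverses the homology class of an orbit twice, so it preserves each $T_p$, and it acts on $H^k(T_p)$ by $(-1)^k$. It also acts by $-1$ on $H^1(U)$. The differential commutes with this action, so over $\Q$ there is nothing for $\theta_p$ to hit. A rank count gives the same conclusion over $\Z$.

The idea of such a sign argument comes from Lagrangian Floer theory. Solomon \cite{Sol}, proving a result announced with Casta\~no-Bernard and Matessi \cite{CMS}, showed that a Maslov zero torus inverted by an anti-symplectic involution is unobstructed and has undeformed Floer cohomology. We use a closed string version. Uebele \cite{Ueb} used a symplectic involution to cancel differentials modulo two for Brieskorn manifolds. The locally convex, torus-invariant contact form and its tori $T_p$ are due to Pascaleff. Since we need this model to be compatible with $\iota$, we construct it afresh, from a convex function on $U^\trop$.

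Section \ref{sec:floer} describes how an involution acts on Floer complexes. Sections \ref{sec:surfaces}--\ref{sec:construction} build the real model of $U$ and contain no Floer theory. Section \ref{sec:differential} proves the theorem.

\section{Symplectic cohomology and involutions}\label{sec:floer}

\subsection{Conventions}

Let $(M,\lambda)$ be the completion of a four-dimensional Liouville domain $W$. We put $\omega=d\lambda$, $\omega(Z,\cdot)=\lambda$ and $\omega(\cdot,X_H)=dH$. The cylindrical end is $\{r\ge R\}$, where $Zr=r$. The action of a loop is $-\int\gamma^*\lambda+\int H_t(\gamma(t))\,dt$. Floer's equation is
\[
\partial_su+J_t(\partial_tu-X_{H_t})=0,\qquad (s,t)\in\R\times\R/\Z,
\]
with the input $\gamma_+$ at $s=+\infty$ and the output $\gamma_-$ at $s=-\infty$.

The grading is specified by an almost complex structure $I$ tamed by $\omega$ and a nowhere vanishing $(2,0)$-form $\Omega$. A symplectic frame $(e_1,e_2,e_1',e_2')$ along a loop identifies $TM$ with $\CC^2=\R^2\oplus\ii\R^2$. We call it \emph{admissible} if $\Omega(e_1,e_2)$ has winding number zero.

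\subsection{Floer cohomology}

Signs are the point of the argument, so we recall how they are defined; see \cite{FH}, \cite[Appendix C]{Abo1} and \cite[Chapter 1]{Abo2}. In an admissible frame along a nondegenerate orbit $\gamma$, the linearized flow is $\dot\xi=\ii S(t)\xi$, with $S(t)$ real-linear and symmetric. Consider the operator
\[
D_\gamma=\partial_s+\ii\partial_t+\beta(s)S(t)
\]
on $\CC^2$-valued functions on the plane $(\R\times S^1)\cup\{s=+\infty\}$ that decay at $s=-\infty$. Here $\beta$ takes values in $[0,1]$, equals $1$ for $s\ll0$ and vanishes for $s\gg0$, where $D_\gamma$ is read as $\bar\partial$. The degree of $\gamma$ is the index of $D_\gamma$. Its \emph{orientation line} $o_\gamma\cong\Z$ is generated by the two orientations of $\det D_\gamma$, with sum zero. Homotopies of admissible frames identify the resulting lines canonically.

The Floer complex is $CF^*(H,J)=\bigoplus_\gamma o_\gamma$, tensored with the coefficient ring. For a rigid cylinder $u$ with linearization $D_u$, the glued operator $D_u\#D_{\gamma_+}$ is homotopic to $D_{\gamma_-}$. This gives $\det D_u\otimes\det D_{\gamma_+}\cong\det D_{\gamma_-}$. Orienting $\ker D_u$ by $\partial_su$, we obtain the contribution $o_{\gamma_+}\to o_{\gamma_-}$ of $u$ to the differential.

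\begin{lemma}\label{lem:small}
Suppose that $S$ is constant and invertible, with $\|S\|<2\pi$. Let $E^-(S)$ be the sum of its negative eigenspaces. Then $\deg\gamma=\dim E^-(S)$, and evaluation at $s=+\infty$ identifies $\det D_\gamma$ with $\det E^-(S)$.
\end{lemma}

\begin{proof}
The degree formula is the normalization of the Conley--Zehnder index \cite{SZ}. Let $D_\gamma\xi=0$. The average of $\xi$ over $t$ is again a solution. The remainder $\xi'$ decays exponentially at both ends, and Fourier expansion gives
\[
2\pi\|\xi'\|_{L^2}\le\|(\partial_s+\ii\partial_t)\xi'\|_{L^2}\le\|S\|\,\|\xi'\|_{L^2},
\]
so $\xi'=0$. Thus $\xi=\exp(S\int_s^\infty\beta)\,v$, which decays at $-\infty$ exactly when $v\in E^-(S)$. The dimension of the kernel equals the index, so the cokernel is zero.
\end{proof}

We use the following standard facts, for nondegenerate Hamiltonians that are linear in $r$ at infinity and for regular $J$.

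\begin{enumerate}
\item[(F1)] The group $HF^*(H)$ depends only on the slope of $H$. The direct limit over increasing slopes is $SH^*(M)$, which is invariant under deformations of $W$ with its grading \cite[\S3]{Sei}.
\item[(F2)] The differential and the monotone continuation maps do not decrease action. A continuation map that changes only $J$ is the identity plus terms that strictly increase action, since its only solutions of zero energy are the constant ones.
\item[(F3)] Suppose that $H$ is a function of $r$ and $J$ is cylindrical near a level of $r$. Then a Floer cylinder with both asymptotes below that level stays below it. The same holds for a monotone continuation whose Hamiltonian is independent of $s$ near the level \cite[Lemma 2.2]{CO}.
\item[(F4)] Let $f$ be a Morse function on $W$, equal to $r-R$ near $\partial W$. Let $J$ be independent of $t$, with a metric that makes $f$ Morse--Smale. For small $\delta>0$, Lemma \ref{lem:small} identifies $CF^*(\delta f,J)$ with the Morse cochain complex. The resulting isomorphism $HF^*(\delta f)\cong H^*(W)$ commutes with continuation maps \cite{SZ,Rit}.
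\end{enumerate}

\subsection{Conjugation}

Let $\iota$ be an involution of $M$ that preserves $W$ and satisfies
\[
\iota^*\lambda=-\lambda,\qquad\iota^*I=-I,\qquad\iota^*\Omega=\overline\Omega.
\]
Suppose that $H_{-t}\circ\iota=H_t$. Put $\bar\gamma(t)=\iota\gamma(-t)$ and $\bar J_t=-\iota^*J_{-t}$. A symplectic frame along $\gamma$ has a \emph{conjugate frame} along $\bar\gamma$, given by $d\iota\,e_j(-t)$ and $-d\iota\,e_j'(-t)$. In these two frames, $d\iota$ is complex conjugation on $\CC^2$.

\begin{lemma}\label{lem:conj}
There is an action-preserving isomorphism of graded complexes
\[
\iota_*:CF^*(H,J)\to CF^*(H,\bar J)
\]
taking $o_\gamma$ to $o_{\bar\gamma}$. For an orbit as in Lemma \ref{lem:small}, it is induced by $d\iota$ acting on $E^-(S)$.
\end{lemma}

\begin{proof}
Since $d\iota\,X_{H_{-t}}=-X_{H_t}$, the map $u\mapsto\bar u$, where $\bar u(s,t)=\iota u(s,-t)$, is a bijection from Floer cylinders for $J$ to those for $\bar J$. Likewise $\gamma\mapsto\bar\gamma$ permutes the orbits and preserves action. The conjugate of an admissible frame is admissible, because conjugating $\Omega(e_1,e_2)$ and reversing $t$ each change the sign of the winding number.

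In conjugate frames, the real-linear map
\begin{equation}\label{eq:conj}
\xi(s,t)\longmapsto\overline{\xi(s,-t)}
\end{equation}
intertwines $D_\gamma$ with $D_{\bar\gamma}$. This defines $\iota_*:o_\gamma\to o_{\bar\gamma}$, compatibly with homotopies of frames. The same formula intertwines $D_u$ with $D_{\bar u}$, so $\bar J$ is regular. It takes $\partial_su$ to $\partial_s\bar u$. It commutes with gluing, which involves only translations and cutoffs in $s$, and it takes homotopies of operators to homotopies of operators. It thus carries each ingredient in the contribution of $u$ to the corresponding one for $\bar u$, and $\iota_*$ is a chain map. For the last assertion, evaluate \eqref{eq:conj} at $s=+\infty$.
\end{proof}

\section{Log Calabi--Yau surfaces}\label{sec:surfaces}

\subsection{Basics}

Let $U=Y\setminus D$ be as in Theorem \ref{thm:main}. By Goodman's theorem \cite[Theorem 2]{Goo}, the complement of an affine open set in a smooth projective surface is the support of an effective ample divisor. Hence $D$ is connected, and by adjunction it is a cycle of rational curves. The surface $Y$ has negative Kodaira dimension. If it were ruled over a curve of positive genus, $D$ would lie in a fiber, whereas $-K_Y$ has degree two on fibers. So $Y$ is rational.

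Such pairs have toric models \cite[Proposition 1.3]{GHK}: after blowing up some nodes of $D$, the pair $(Y,D)$ is obtained from a smooth projective toric surface by successively blowing up smooth points of the boundary and taking its proper transform. Blowing up nodes changes neither $U$ nor $\Omega$, so we assume that $(Y,D)$ has this form. Then $D$ is a cycle of $n\ge3$ smooth curves $D_i$, indexed by $\Z/n$. The surface $U$ contains $(\CC^\times)^2$, and we may take $\Omega=d\log z\wedge d\log w$.

Put $k_i=D_i^2$, and choose an ample divisor $A=\sum a_iD_i$ with all $a_i>0$. Let $s_A$ be the canonical section of $\mathcal O(A)$, and put $\phi_A=-\log\|s_A\|$ for a positively curved metric. The Stein structure on $U$ is given by $d^c\phi_A=-d\phi_A\circ I$ on a large sublevel set of $\phi_A$, where $I$ is the complex structure \cite[\S4b]{Sei}.

\subsection{Real structures}

Each center of blowup lies in the open stratum of a toric divisor, which a monomial identifies with $\CC^\times$.

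\begin{lemma}\label{lem:real}
Up to deformation of graded Liouville domains, and without changing the $k_i$, we may assume that all centers are negative real numbers.
\end{lemma}

\begin{proof}
Let the centers, say $N$ of them, vary over $(\CC^\times)^N$. Blowing up the tautological sections in order gives a smooth projective family of pairs with their volume forms. The locus where $\sum a_iD_i$ is ample is nonempty and Zariski open \cite[Theorem 1.2.17]{Laz}. It is therefore connected and meets the Zariski dense set $(\R_{<0})^N$.

Along a path in this locus, choose positively curved metrics smoothly, by a partition of unity in the parameter. If $z$ is a local coordinate defining $D_i$, in coordinates adapted to $D$, then $z\,\partial_z\phi_A$ extends smoothly across $D$ with value $-a_i/2$ on $D_i$. By compactness, the functions $\phi_A$ have no critical points above some common level. Their sublevel sets at a higher level form the required deformation.
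\end{proof}

From now on we make this assumption. Complex conjugation on $(\CC^\times)^2$ then extends to an antiholomorphic involution $\iota$ of $Y$ that preserves each $D_i$, and $\iota^*\Omega=\overline\Omega$. By averaging, we make $\phi_A$ invariant. The complement of $(\CC^\times)^2$ in $U$ has real codimension at least two, so $H^1(U;\Q)$ injects into $H^1((\CC^\times)^2;\Q)$. Therefore
\begin{equation}\label{eq:H1}
\iota^*=-1\quad\text{on }H^1(U;\Q).
\end{equation}

\section{The affine manifold}\label{sec:affine}

\subsection{Charts and a convex function}

The space $U^\trop$ is the union of the quadrants $Q_i=\R_{\ge0}v_i+\R_{\ge0}v_{i+1}$, glued cyclically along their common rays. Its integral points are the nonnegative integer combinations of adjacent $v_i$. The complement $B=U^\trop\setminus\{0\}$ has an integral linear structure, whose charts embed $Q_{i-1}\cup Q_i$ in $\R^2$ by imposing
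\begin{equation}\label{eq:relation}
v_{i-1}+k_iv_i+v_{i+1}=0.
\end{equation}
Blowing up a node only subdivides a quadrant, so it does not change $U^\trop$ \cite[\S1.2]{GHK}. We write $y=(y_1,y_2)$ for linear coordinates; on $Q_i$ we take $y=y_1v_i+y_2v_{i+1}$.

\begin{lemma}\label{lem:convex}
There is a smooth function $r:B\to\R_{>0}$, homogeneous of degree one, such that $F=r^2/2$ has positive definite Hessian.
\end{lemma}

\begin{proof}
Let $a$ be the function that is linear on each quadrant and has $a(v_i)=a_i$. Since $a_{i-1}+k_ia_i+a_{i+1}=A\cdot D_i>0$, the polygon $\{a=1\}$ has a convex corner on each ray. Replace its edge in $Q_i$ by the arc $a^2-\epsilon y_1y_2=1$. For small $\epsilon>0$ this is an arc of an ellipse, $C^1$-close to the edge and with the same endpoints, so the corners remain convex. Round them to obtain a smooth curve of positive curvature that meets each ray from the origin once, transversely. Let $r$ be the homogeneous function equal to $1$ on this curve. Then $\Hess r$ annihilates the radial direction and is positive on $\ker dr$. So $\Hess F=dr\otimes dr+r\Hess r$ is positive definite.
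\end{proof}

\subsection{The model for the end}

Let $X\to B$ be the quotient of $TB$ by the lattice of integral vectors. It has local coordinates $(y,q)$ with $q\in\R^2/\Z^2$, and a complex structure $I_0$ for which $\zeta=y+\ii q$ is holomorphic. By Lemma \ref{lem:convex}, the functions $x_j=\partial F/\partial y_j$ are also local coordinates on $B$. Put
\[
\lambda_0=-dF\circ I_0=\sum x_j\,dq_j,\qquad\omega_0=d\lambda_0=\sum dx_j\wedge dq_j .
\]
The form $\omega_0$ is K\"ahler, and its coefficients in the coordinates $(y,q)$ are homogeneous of degree zero. Euler's identity $\sum_k y_k\,\partial^2F/\partial y_j\partial y_k=x_j$ gives the Liouville and Hamiltonian vector fields:
\begin{equation}\label{eq:fields}
Z_0=\sum y_j\,\partial_{y_j},\qquad X_F=\sum y_j\,\partial_{q_j}.
\end{equation}
Thus $X$ is the symplectization of $\{r=1\}$, with radial coordinate $r$. The flow of $F$ translates the fiber over $y$ with velocity $y$, so the $1$-periodic fibers are exactly those over integral points.

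\section{Construction of the Liouville domain}\label{sec:construction}

\begin{proposition}\label{prop:model}
There are a Liouville form $\lambda$ on $U$ and an identification of a neighborhood of infinity with $\{r>R/2\}\subset X$ such that:
\begin{enumerate}
\item $\lambda=\lambda_0$ on this neighborhood, and $W=U\setminus\{r>R\}$ is deformation equivalent to the Stein domain, through symplectic forms that tame $I$;
\item $\iota^*\lambda=-\lambda$, and $\iota(y,q)=(y,-q)$ on this neighborhood;
\item the function $\Omega(\partial_{y_1},\partial_{y_2})$ is null-homotopic in $\CC^\times$ on each torus fiber there.
\end{enumerate}
\end{proposition}

The proof compares $U$ with $X$ as complex manifolds, with an error that decays at infinity, and then cuts off the error.

\subsection{Step 1: toric charts along the divisor}

Let $N_i$ be the total space of $\mathcal O_{\mathbb P^1}(k_i)$, glued from two copies of $\CC^2$ by
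\begin{equation}\label{eq:gluing}
z_{i-1}=w_i^{-1},\qquad w_{i-1}=z_iw_i^{-k_i}.
\end{equation}
The coordinates $(z_i,w_i)$ occur on both $N_i$ and $N_{i+1}$. We claim that there are biholomorphisms $\psi_i$ from a neighborhood of the zero section in $N_i$ to a neighborhood of $D_i$, commuting with conjugation, that pull $D$ back to the toric boundary and $\Omega$ back to $\pm d\log z_i\wedge d\log w_i$, and that satisfy
\begin{equation}\label{eq:transition}
\psi_{i+1}(z_i,w_i)=\psi_i\bigl(z_ie^{-2\pi g_1},\,w_ie^{-2\pi g_2}\bigr)
\end{equation}
near the node $D_i\cap D_{i+1}$. Here $g=(g_1,g_2)$ is a pair of convergent power series in $z_i,w_i$ with real coefficients.

For a toric pair this holds with $g=0$. When we blow up the point $w_i=-c$ of $D_i$, with $c>0$, we replace $z_i$ by $z_i/(w_i+c)$ and $w_{i-1}$ by $w_{i-1}/(1+cz_{i-1})$ in the chart $\psi_i$. These give coordinates along the proper transform, satisfying \eqref{eq:gluing} with $k_i-1$ in place of $k_i$. The volume form keeps its expression. The two denominators are positive at the respective nodes, so \eqref{eq:transition} persists. This proves the claim.

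\subsection{Step 2: identifying the ends}

Over $Q_i$, put $(z_i,w_i)=(e^{-2\pi\zeta_1},e^{-2\pi\zeta_2})$. By \eqref{eq:relation} and \eqref{eq:gluing}, this embeds the part of $X$ over $Q_{i-1}\cup Q_i$ in $N_i$. Equation \eqref{eq:transition} becomes $\psi_{i+1}(\zeta)=\psi_i(\zeta+g)$. Choose a smooth function $\chi:Q_i\setminus\{0\}\to[0,1]$, homogeneous of degree zero, equal to $0$ near the ray of $v_i$ and to $1$ near that of $v_{i+1}$. For large $r$, define
\[
\Psi(\zeta)=\psi_i\bigl(\zeta+\chi(y)g\bigr),
\]
read as $\psi_i(\zeta)$ where $\chi=0$ and as $\psi_{i+1}(\zeta)$ where $\chi=1$. In the remaining sector, $z_i$ and $w_i$ are exponentially small in $r$. There $g$ is defined, and is constant up to terms that are exponentially small with all their derivatives. Hence the $k$th derivatives of $\chi g$ in $(y,q)$ are $O(r^{-k})$ in that sector. These formulas agree along the rays, and $\Psi$ intertwines $(y,q)\mapsto(y,-q)$ with $\iota$.

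For large $C$, the map $\zeta\mapsto\zeta+\chi g$ on $\{y_1,y_2>C\}$ differs from the identity by a bounded map with small derivative. It is therefore an embedding, and its image contains a set $\{y_1,y_2>C'\}$. So $\Psi$ identifies this region with the part of $U$ in a neighborhood of the node. Far out in a strip of bounded width about the ray of $v_i$ we have $\Psi=\psi_i$, and such strips cover the part of $U$ near each smooth point of $D$. Any sequence tending to infinity in $X$ has a subsequence that either goes deep into one quadrant or stays in one strip, and the limit of its image in $D$ tells us which. It follows that $\Psi$ is injective for large $r$ and identifies neighborhoods of infinity. We now drop it from the notation.

The map $\Psi$ is holomorphic outside the sectors where $\chi$ varies. The estimate on $\chi g$ therefore gives, in the coordinates $(y,q)$,
\[
I=I_0+O(r^{-1}),\qquad\nabla I=O(r^{-2}),\qquad\Omega=\pm4\pi^2\,d\zeta_1\wedge d\zeta_2+O(r^{-1}).
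\]
The last equation proves (3). Since $dF=O(r)$ and $\Hess F=O(1)$, the first two show that $\mu=d^cF-\lambda_0=-dF\circ(I-I_0)$ satisfies
\begin{equation}\label{eq:mu}
\mu=O(1),\qquad d\mu=O(r^{-1}).
\end{equation}
In particular, $F$ is strictly plurisubharmonic for $I$ when $r$ is large.

\subsection{Step 3: extending the potential}

Let $\sigma:\R\to\R$ be smooth and convex, constant up to a large value, and equal to the identity on some $[C,\infty)$. Then $\sigma(F)$ extends by a constant to a plurisubharmonic function on $U$. Let $\eta$ be an invariant, compactly supported function equal to $1$ on $U\setminus\{F>C+1\}$. For small $\epsilon>0$, the function
\[
\phi=\sigma(F)+\epsilon\eta\phi_A
\]
is invariant, strictly plurisubharmonic, and equal to $F$ near infinity.

Both $\phi$ and $\phi_A$ increase along $Z_0$ for large $r$. Indeed, $Z_0F=2F$. Over $Q_i$, the difference $\phi_A-2\pi a(y)$ is a smooth function of $z_i$, $w_i$ and $\chi$ near each point of $D$. We have $Z_0\chi=0$, while $Z_0z_i=-2\pi y_1z_i$ and $Z_0w_i=-2\pi y_2w_i$ are bounded. So $Z_0\phi_A=2\pi a(y)+O(1)$.

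The convex combinations of $\phi$ and $\phi_A$ thus have no critical points outside a fixed compact set. For large $R$, their sublevel sets at height $R^2/2$ deform the Stein domain to $(W,d^c\phi)$.

\subsection{Step 4: removing the error}

Let $\kappa$ be a cutoff function equal to $0$ on $(-\infty,\frac14]$ and to $1$ on $[\frac12,\infty)$. For $\tau\in[0,1]$ put
\[
\lambda^\tau=d^c\phi-\tau\kappa(r/R)\,\mu .
\]
On $\{r\ge R/4\}$, equation \eqref{eq:mu} gives $\lambda^\tau=\lambda_0+O(1)$ and $d\lambda^\tau=\omega_0+O(r^{-1})$, uniformly in $R$. For large $R$, therefore, $d\lambda^\tau$ tames $I$, and its Liouville field there is $Z_0+O(1)$, which points outward along $\{r=R\}$. Both $d^c\phi$ and $\mu$ change sign under $\iota$. Taking $\lambda=\lambda^1$ proves Proposition \ref{prop:model}. \qed

\section{The differential on symplectic cohomology}\label{sec:differential}

We work on $(U,\lambda)$, which is the completion of $W$. For $p\in U^\trop(\Z)$ put $\ell_p=r(p)$, with $\ell_0=0$. Only finitely many $p$ have $\ell_p$ below a given bound.

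\subsection{Generators of symplectic cohomology}

Let $f$ be a Morse function on $W$, equal to $r-R$ near $\partial W$, and let $\delta>0$ be small. Put $H=\delta f$ on $W$ and $H=h(r)$ on the end. Here $h$ is convex, equals $\delta(r-R)$ near $R$, has $h''>0$ wherever $h'>\delta$, and equals $r^2/2$ plus a constant for large $r$.

The $1$-periodic orbits in $W$ are the critical points of $f$, graded by Morse index. On the end, \eqref{eq:fields} shows that the fiber over $y$ moves with velocity $h'(r)y/r$. So there is exactly one torus $T_p$ of orbits for each nonzero $p\in U^\trop(\Z)$. It lies over the point of the ray through $p$ at which $h'=\ell_p$. If $p=p_1v_i+p_2v_{i+1}$, its orbits wind clockwise $p_1$ times around $D_i$ and $p_2$ times around $D_{i+1}$.

Near $T_p$ we use the Darboux coordinates $(x,q)$, so that $T_p=\{x=x_p\}$ and $\nabla_xH(x_p)=p$. Since $\nabla_xF=y$, we have $\Hess_xF=(\Hess_yF)^{-1}>0$. As $r$ is homogeneous of degree one in $x$, it follows that $\Hess_xr$ annihilates the radial direction and is positive on $\ker dr$. Hence
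\begin{equation}\label{eq:hessian}
\Hess_xH=h''\,dr\otimes dr+h'\Hess_xr>0\quad\text{at }x_p .
\end{equation}

We perturb in the manner of \cite{CFHW}. Let $b(x)$ be a bump function with small support, equal to $1$ near $x_p$. For small $\epsilon>0$, depending on $p$, replace $H$ near $T_p$ by
\begin{equation}\label{eq:perturb}
H_t=H(x)-\epsilon\,b(x)\sum_{j=1}^2\cos2\pi(q_j-tp_j).
\end{equation}
If $f$ is $\iota$-invariant, the perturbed Hamiltonian satisfies $H_{-t}\circ\iota=H_t$.

\begin{lemma}\label{lem:orbits}
The torus $T_p$ breaks into four nondegenerate orbits, of degrees $0,1,1,2$. Each satisfies $\bar\gamma=\gamma$. If $f$ is invariant, $\iota_*$ acts on $o_\gamma$ by $(-1)^{\deg\gamma}$.
\end{lemma}

\begin{proof}
In the coordinates $(x,q')$, where $q'=q-tp$, the flow is that of the autonomous function $H(x)-\langle p,x\rangle-\epsilon b\sum\cos2\pi q_j'$. Consider a $1$-periodic orbit that meets the support of $b$. It has $\dot x=O(\epsilon)$ and $|\dot q'|<1$. Hence $\int\dot q'\,dt=0$, so $\nabla_xH=p+O(\epsilon)$. By \eqref{eq:hessian}, $x=x_p+O(\epsilon)$, and $b=1$ near the orbit. Then $|\ddot x|\le C\epsilon|\dot q'|$ and $|\ddot q'|\le C|\dot x|$. Wirtinger's inequality gives
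\[
\|\dot x\|_{L^2}\le C\epsilon\|\dot q'\|_{L^2}\le C^2\epsilon\|\dot x\|_{L^2},
\]
so $x$ and $q'$ are constant. The orbits are therefore
\[
\gamma(t)=(x_p,\;q'+tp),\qquad q'\in\{0,\tfrac12\}^2 ,
\]
and each satisfies $\bar\gamma=\gamma$.

The frame $e_j=\epsilon^{1/4}\partial_{x_j}$, $e_j'=\epsilon^{-1/4}\partial_{q_j}$ is its own conjugate, and it is admissible by Proposition \ref{prop:model}(3). In this frame,
\[
S=\sqrt\epsilon\;\operatorname{diag}\bigl(\Hess_xH(x_p),\;4\pi^2\cos2\pi q_1',\;4\pi^2\cos2\pi q_2'\bigr),
\]
so Lemma \ref{lem:small} applies. By \eqref{eq:hessian}, the space $E^-(S)$ is spanned by those $\partial_{q_j}$ for which $q_j'=\frac12$. This gives the degrees. Since $d\iota\,\partial_{q_j}=-\partial_{q_j}$, Lemma \ref{lem:conj} gives the sign.
\end{proof}

Let $\theta_p$ be the generator given by the degree zero orbit $t\mapsto(x_p,tp)$.

Fix one slope $m$ in each gap of the discrete set $\{\ell_p\}$, beginning with $m=\delta$, and keep the perturbations away from the levels where $h'=m$. Let $H^m$ be obtained from $H_t$ by continuing linearly with slope $m$ beyond that level, and smoothing. We take $J$ cylindrical near these levels and near $\partial W$.

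The action of $T_p$ is $h-rh'$. It decreases strictly as $\ell_p$ increases, and by convexity it is at most $-R\ell_p$. The constant orbits have action $O(\delta)$. For small $\delta$ and small perturbations, it follows that
\begin{equation}\label{eq:order}
\text{the orbits of $H^m$ have greater action than all other orbits of $H_t$.}
\end{equation}

\subsection{Computation of differentials}

\begin{proposition}\label{prop:rank}
The dimension of $HF^0(H^m;\Q)$ is the number of $p\in U^\trop(\Z)$ with $\ell_p<m$.
\end{proposition}

\begin{proof}
By (F1) we may choose $f$ freely. We take it to be $\iota$-invariant, which is possible because, for a finite group, Morse functions are dense among invariant functions \cite[\S4]{Was}. Choose a regular $J$ that is as in (F4) on $W$. No symmetry is required of $J$.

Let $C=CF^*(H^m,J;\Q)$. By (F2) and \eqref{eq:order}, the constant orbits span a subcomplex $C_W$. By (F3) and (F4), its cohomology is $H^*(U;\Q)$. Put $C_+=C/C_W$. Let $\Phi$ be the composite
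\[
CF^*(H^m,J;\Q)\xrightarrow{\ \iota_*\ }CF^*(H^m,\bar J;\Q)\longrightarrow CF^*(H^m,J;\Q),
\]
where the second arrow is a continuation map that changes only $J$. It is a chain map preserving $C_W$.

By (F2) and Lemma \ref{lem:orbits}, the matrix of $\Phi$ on $C_+^k$ is triangular with respect to action, with all diagonal entries $(-1)^k$. On $C_W$, Lemma \ref{lem:conj} says that $\iota_*$ is the map of Morse complexes induced by the diffeomorphism $\iota$. So $\Phi$ acts on $H^*(U;\Q)$ as $\iota^*$, by (F3) and (F4). By \eqref{eq:H1}, it acts on $H^1(U;\Q)$ as $-1$.

A linear map that intertwines two operators with no common eigenvalue is zero. Hence the differential $C_+^0\to C_+^1$ vanishes, and $H^0(C_+)=C_+^0$. For the same reason, the connecting map $C_+^0\to H^1(U;\Q)$ vanishes. As $C_+$ is zero in negative degrees, we obtain an exact sequence
\[
0\to H^0(U;\Q)\to HF^0(H^m;\Q)\to C_+^0\to0 .
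\]
The space $C_+^0$ has the basis $\{\theta_p\mid0<\ell_p<m\}$, and the proposition follows.
\end{proof}

Now choose instead a Morse function $f$, not necessarily invariant, with a single local minimum $\theta_0$. This is possible because $W$ is connected.

\begin{proposition}\label{prop:closed}
For this $f$ and any coefficient ring, the differential vanishes on $CF^0(H^m)$. Thus $HF^0(H^m;\K)$ has the basis $\{\theta_p\mid\ell_p<m\}$.
\end{proposition}

\begin{proof}
The complex is zero in negative degrees, and $CF^0(H^m)$ has the stated basis. By Proposition \ref{prop:rank}, the kernel of $d$ on $CF^0(H^m;\Q)$ is the whole space. The integer matrix of $d$ on $CF^0(H^m)$ is therefore zero.
\end{proof}

\subsection{Continuation maps}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $m<m'$, use a monotone homotopy between $H^m$ and $H^{m'}$ that is constant where they agree. A Floer or continuation cylinder whose input is an orbit of $H^m$ has another such orbit as its output, by (F2) and \eqref{eq:order}. By (F3), it stays where the two Hamiltonians agree. There the equation is independent of $s$, so the rigid continuation cylinders are the constant ones.

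Thus the continuation maps are inclusions of subcomplexes. Their union is the Floer complex of the quadratic Hamiltonian $H_t$. By (F1), Lemma \ref{lem:real} and Proposition \ref{prop:model}, its cohomology is $SH^*(U;\K)$. It vanishes in negative degrees and has the basis $\{\theta_p\mid p\in U^\trop(\Z)\}$ in degree zero. Each $\theta_p$ is closed by Proposition \ref{prop:closed}.
\end{proof}

\begin{remark}
The eigenvalue argument in Proposition \ref{prop:rank} also shows that $C_+^1\to C_+^2$ vanishes. So the quotient of the Floer complex by the constant orbits has cohomology $\bigoplus_{p\ne0}H^*(T_p;\K)$ in all degrees.
\end{remark}

\end{document}
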